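\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\call}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The BPBp-nu for operator algebras]{The Bishop-Phelps-Bollob\'as property for the numerical radius: von Neumann algebras and their preduals}
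\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Lee, Mart\'in and Rold\'an proved that the real space $\ell_\infty$ has the Bishop-Phelps-Bollob\'as property for the numerical radius (BPBp-nu). We show that a von Neumann algebra has the BPBp-nu if and only if its predual has it, and that this happens exactly when the algebra is subhomogeneous. In particular, the bounded operators and the trace class on an infinite-dimensional Hilbert space fail the property. The positive part comes from a theorem on real or complex spaces $L_\infty(\mu,E)$ and $L_1(\mu,E^*)$, for a class of finite-dimensional spaces $E$ which includes the scalars and the matrix algebras. Some restriction on $E$ is necessary: $\ell_\infty(E)$ fails the BPBp-nu for a certain six-dimensional space $E$. We also prove that an arbitrary $C^*$-algebra has the BPBp-nu for compact operators if and only if it is subhomogeneous.
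\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and notation}
Banach spaces may be real or complex, but $C^*$-algebras, von Neumann algebras and their preduals are always complex. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. The bounded operators from $X$ to $Y$ form the space $\call(X,Y)$, and $\call(X)=\call(X,X)$. The \emph{numerical radius} of $T\in\call(X)$ is
\[
\nu(T)=\sup\{|x^*(Tx)|\colon (x,x^*)\in\Pi(X)\},
\]
where $\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}\colon x^*(x)=1\}$. One always has $\nu(T^*)=\nu(T)$, and $\|T\|\leq \mathrm{e}\,\nu(T)$ in the complex case; see \cite{BD}.

By the Bishop-Phelps-Bollob\'as theorem, a pair $(x,x^*)\in B_X\times B_{X^*}$ with $\re x^*(x)>1-\eps^2/2$, where $0<\eps<1$, lies within $\eps$ of a pair in $\Pi(X)$. An analogue for the norm of operators, the BPBp, was introduced in \cite{AAGM08}. The analogue for the numerical radius is due to Guirao and Kozhushkina, and its weak form to Kim, Lee and Mart\'in.

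\begin{definition}[\cite{GK13,KLM14}]
A Banach space $X$ has the \emph{BPBp-nu} if to each $\eps>0$ there corresponds $\eta>0$ with the following property. Given $T\in\call(X)$ and $(x,x^*)\in\Pi(X)$ with $\nu(T)=1$ and $|x^*(Tx)|>1-\eta$, one can find $S\in\call(X)$ and $(y,y^*)\in\Pi(X)$ such that
\[
|y^*(Sy)|=\nu(S)=1,\qquad \max\{\|S-T\|,\|y-x\|,\|y^*-x^*\|\}<\eps.
\]
If only $|y^*(Sy)|=\nu(S)$ is required, we speak of the \emph{weak BPBp-nu}. If $T$ and $S$ are both taken compact, we speak of the \emph{BPBp-nu for compact operators}.
\end{definition}

The BPBp-nu holds for $c_0$ and $\ell_1$ \cite{GK13}, for finite-dimensional spaces and all $L_1(\mu)$ \cite{KLM14}, and for real $C(K)$ with $K$ metrizable \cite{AGR14}. Every $C_0(L)$ has the version for compact operators \cite{GMMR21}. Recently, Kim, Lee, Mart\'in and Rold\'an \cite{KLMR26} proved that the real space $\ell_\infty$ has the BPBp-nu. They also showed that the complex space $\ell_1\oplus_\infty c_0$ fails it, although its numerical radius attaining operators are dense.

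There has been parallel progress for the operator norm. Norm attaining operators between complex $C(K)$-spaces are dense \cite{GMR26}, and such pairs have the BPBp \cite{DdR26}. The pair $(X,C(K))$ has the BPBp for every $X$ when $K$ is extremally disconnected \cite{ADLM26}. These theorems give no control of the functional $x^*$, which the BPBp-nu requires. We know of no earlier work on the BPBp-nu for infinite-dimensional noncommutative $C^*$-algebras.

Our reference for operator algebras is \cite{Blackadar}, and $M_k$ is the algebra of complex $k\times k$ matrices. A $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations have a finite upper bound; its bidual is then subhomogeneous too. The type decomposition gives the following dichotomy for a von Neumann algebra $M$. If $M$ is subhomogeneous, it is a finite direct sum of algebras $L_\infty(\mu_j,M_j)=C(K_j,M_j)$. If not, it contains a (possibly non-unital) $*$-subalgebra isomorphic to $M_k$ for every $k$.

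A \emph{Stonean} space is an extremally disconnected compact Hausdorff space. The spectrum of $L_\infty(\mu)$ is Stonean when $\mu$ is localizable, for instance $\sigma$-finite or a counting measure. We use Gleason's projectivity theorem in the following form. It is also the selection tool in \cite{ADLM26}.

\begin{theorem}[Gleason \cite{Gleason}]\label{thm:gleason}
Let $K$ be Stonean, let $Z$ be compact Hausdorff, and let $\Gamma\subset K\times Z$ be a closed set which projects onto $K$. Then $\Gamma$ contains the graph of a continuous map from $K$ to $Z$.
\end{theorem}

\subsection{Outline of the paper}
Our main result is Corollary \ref{cor:main}: \emph{for a von Neumann algebra $M$, each of the spaces $M$ and $M_*$ has the BPBp-nu if and only if $M$ is subhomogeneous.}

Section \ref{sec:positive} contains the positive half. Theorem \ref{thm:positive} gives the BPBp-nu for $C(K,E)$ with $K$ Stonean, and for $L_1(\mu,E^*)$, when $E$ is polyhedral up to isometries. The case $K=\beta\mathbb N$, $E=\R$ is the theorem of \cite{KLMR26}. Proposition \ref{prop:example} shows that the theorem is false for general finite-dimensional $E$.

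In Section \ref{sec:negative} we prove that every $C^*$-algebra with the weak BPBp-nu is subhomogeneous, together with the corresponding fact for preduals. It follows that the trace class fails the BPBp-nu while its numerical radius attaining operators are dense.

In Section \ref{sec:compact} we extend the main theorem of \cite{GMMR21} by showing that the $C^*$-algebras with the BPBp-nu for compact operators are exactly the subhomogeneous ones. For arbitrary operators we do not obtain a classification of all $C^*$-algebras; see Question \ref{question}.

\section{BPBp-nu for some vector-valued function spaces}\label{sec:positive}

We begin with the class of range spaces to which our method applies.

\begin{definition}
A finite-dimensional space $E$ is \emph{polyhedral up to isometries} if there is a polytope $P\subset B_E$ such that $B_E=\bigcup_g g(P)$, where $g$ runs over the linear isometries of $E$.
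\end{definition}

Here a polytope is the convex hull of a finite set. Real polyhedral spaces have this property, and so do the real or complex spaces $\ell_1^n$, $\ell_2^n$ and $\ell_\infty^n$. The same is true of the real or complex $n\times n$ matrices with the operator norm or the trace norm. Indeed, by the singular value decomposition one can take for $P$ the real diagonal matrices in the unit ball.

\begin{theorem}\label{thm:positive}
Let $E_1,\dots,E_k$ be real or complex spaces which are polyhedral up to isometries.
\begin{enumerate}
\item If $K_1,\dots,K_k$ are Stonean, then $X=\big[\bigoplus_j C(K_j,E_j)\big]_\infty$ has the BPBp-nu.
\item If $\mu_1,\dots,\mu_k$ are localizable, then $X_*=\big[\bigoplus_j L_1(\mu_j,E_j^*)\big]_1$ has the BPBp-nu.
\end{enumerate}
\end{theorem}

The proof needs some notation and two lemmas. Let $K$ be the disjoint union of the $K_j$, and put $E_t=E_j$ for $t\in K_j$. In case (2), $K_j$ is the spectrum of $L_\infty(\mu_j)$, so that $X=(X_*)^*$, and weak-star continuous maps and functionals on $X$ are called \emph{normal}. For $T\in\call(X)$ put $T_tz=(Tz)(t)$. For $R\in\call(X,E_t)$ define
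\[
\nu_t(R)=\sup\{|e^*(Rz)|\colon z\in B_X,\ e^*\in B_{E_t^*},\ e^*(z(t))=1\}.
\]
The following facts are in the spirit of \cite{MP00}.

For $z\in S_X$, the functionals in $B_{X^*}$ with value $1$ at $z$ form a weak-star compact face. Its extreme points have the form $z'\mapsto e^*(z'(t))$. Hence
\begin{equation}\label{eq:nu}
\nu(T)=\sup_{t\in K}\nu_t(T_t).
\end{equation}
Next, regard $R$ as an operator-valued regular measure and write $Rz=R^0z(t)+R^1z$, where $R^0\in\call(E_t)$ and $R^1$ has no mass at $t$. Regularity and Urysohn's lemma give
\begin{equation}\label{eq:atom}
\nu_t(R)=\sup\{|e^*(R^0e)|+\|e^*\circ R^1\|\colon (e,e^*)\in\Pi(E_t)\}.
\end{equation}
In particular, $\nu(R^0)\leq\nu_t(R)$ and $\|R^1\|\leq\nu_t(R)$.

In the definition of $\nu_t$ it suffices to use functions $z$ which are constant near $t$. Therefore the condition $\nu_t(R)\leq1$ is closed in $(t,R)$ when $R$ ranges over a ball with the topology of pointwise convergence. Such a ball is compact.

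Finally, we say that $R$ is \emph{dominated} by a positive regular measure $\tau$ if $\|Rz\|\leq\int\|z(s)\|\,d\tau(s)$ for all $z\in X$. Adding the variations of the matrix entries of $R$ and multiplying by a constant, we obtain such a $\tau$ with $\|\tau\|\leq c\|R\|$, where $c$ depends only on the spaces $E_j$. This $\tau$ is normal if $R$ is.

The first lemma replaces a function by one with finitely many values. It plays the role which the AHp has in \cite{KLMR26}.

\begin{lemma}\label{lem:round}
For every $\eps>0$ there are finite sets $D_j\subset B_{E_j}$ and $\theta\in(0,1)$ with the following property. For each $x\in B_X$ there are $d\in X$ with $d(K_j)\subset D_j$ and a continuous family of isometries $g_t$ of $E_t$ such that the isometry $(Uz)(t)=g_tz(t)$ of $X$ satisfies
\[
\|U^{-1}x-d\|\leq\eps\quad\text{and}\quad\|U^{-1}x-\theta d\|\leq1-\theta.
\]
\end{lemma}

\begin{proof}
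Triangulate the polytope of $E_j$ into simplices of diameter at most $\eps$. Let $D_j$ be the set of vertices, and put $\theta=(1+\max_j\dim_\R E_j)^{-1}$. A point $y$ of a simplex has barycentric coordinate at least $\theta$ at some vertex $a$. Then $\|y-a\|\leq\eps$ and $\|y-\theta a\|\leq1-\theta$. So the set of triples $(t,g,a)$, with $t\in K_j$, $g$ an isometry and $a\in D_j$, for which $y=g^{-1}x(t)$ satisfies these inequalities, projects onto $K_j$. This set is closed, and Theorem \ref{thm:gleason} applies.
\end{proof}

The second lemma solves the problem at one point of $K$. An averaging reduces it to a space of bounded dimension, where the usual compactness argument (compare \cite[Proposition 2]{KLM14}) is available.

\begin{lemma}\label{lem:local}
Fix finite sets $D_j\subset B_{E_j}$ and numbers $C,\eps>0$. There is $\eta_0>0$, independent of $K$, with the following property. Let $d\in X$ satisfy $d(K_j)\subset D_j$, let $t\in K$, and let $R\in\call(X,E_t)$ be dominated by a measure $\tau$ with $\|\tau\|\leq C$. Suppose that $\varphi\in B_{E_t^*}$ and
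\[
\nu_t(R)\leq1,\qquad \varphi(d(t))=1,\qquad \re\varphi(Rd)\geq1-\eta_0.
\]
Then there are $R'\in\call(X,E_t)$, dominated by $2\tau$, and $\psi\in B_{E_t^*}$ such that
\[
\nu_t(R')\leq1,\quad \psi(d(t))=\psi(R'd)=1,\quad \|R'-R\|\leq\eps,\quad\|\psi-\varphi\|\leq\eps.
\]
\end{lemma}

\begin{proof}
By the Radon-Nikod\'ym theorem, $Rz=\int A_sz(s)\,d\tau(s)$ for a Borel family of contractions $A_s\colon E_s\to E_t$. Put $\Omega_0=\{t\}$. Split $K\setminus\{t\}$ into Borel sets $\Omega_1,\dots,\Omega_N$, on each of which $E_s$ and $d(s)$ are constant and $A_s$ oscillates by at most $\eps/(2C)$. The number $N$ can be bounded in terms of the fixed data. Let $F_i$ and $d_i$ be the values of $E_s$ and $d(s)$ on $\Omega_i$. Only finitely many lists $(F_i,d_i)_{i=0}^N$ can occur, so it is enough to find $\eta_0$ for one list.

Put $w_i=\tau(\Omega_i)$ and $B_i=\int_{\Omega_i}A_s\,d\tau(s)$. For $z\in X$ let $\bar z_0=z(t)$. For $i\geq1$ let $\bar z_i$ be the $\tau$-mean of $z$ on $\Omega_i$, or $0$ if $w_i=0$. Then
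\begin{equation}\label{eq:average}
Rd=\sum_iB_id_i,\qquad \Big\|Rz-\sum_iB_i\bar z_i\Big\|\leq\frac\eps2\|z\|.
\end{equation}
On the finite-dimensional space of tuples $B=(B_i)$, with $B_i\in\call(F_i,F_0)$, consider the seminorm
\[
q(B)=\sup\Big\{|e^*(B_0e)|+\sum_{i\geq1}\|e^*\circ B_i\|\colon (e,e^*)\in\Pi(F_0)\Big\}.
\]
For $\eta\geq0$ let $\mathcal C_\eta$ be the compact set of triples $(w,B,\varphi)$, with $\varphi\in B_{F_0^*}$, such that
\[
\|B_i\|\leq w_i,\quad\sum_iw_i\leq C,\quad q(B)\leq1,\quad\varphi(d_0)=1,\quad\re\varphi\Big(\sum_iB_id_i\Big)\geq1-\eta.
\]
Our triple belongs to $\mathcal C_{\eta_0}$. Indeed,
\[
\sum_{i\geq1}\|e^*\circ B_i\|\leq\int_{K\setminus\{t\}}\|e^*\circ A_s\|\,d\tau(s)=\|e^*\circ R^1\|,
\]
so $q(B)\leq1$ by \eqref{eq:atom}.

If $\eta_0$ is small enough, then for every $(w,B,\varphi)\in\mathcal C_{\eta_0}$ there is $(w',B',\psi)\in\mathcal C_0$ with
\[
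w_i'\leq2w_i\ \text{ for all }i,\qquad\sum_i\|B_i'-B_i\|\leq\frac\eps2,\qquad\|\psi-\varphi\|\leq\eps.
\]
Otherwise we could choose counterexamples in $\mathcal C_{1/n}$ and pass to a convergent subsequence. Its limit lies in $\mathcal C_0$ and serves as $(w',B',\psi)$ for all late terms, a contradiction.

Define $R'z=\sum_iB_i'\bar z_i$. Since $\|B_i'\|\leq2w_i$, this operator is dominated by $2\tau$, and $R'd=\sum_iB_i'd_i$. By \eqref{eq:atom}, $\nu_t(R')\leq q(B')\leq1$. Hence $\re\psi(R'd)\geq1$ forces $\psi(R'd)=1$. Finally, $\|R'-R\|\leq\eps$ by \eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We prove (1), and then indicate what must be added for (2). Let $0<\eps<1$, $\nu(T)=1$, $(x,x^*)\in\Pi(X)$ and $|x^*(Tx)|>1-\eta$, with $\eta$ chosen below. Multiplying $T$ by a unimodular scalar, we may assume that $\re x^*(Tx)>1-\eta$.

\emph{Step 1: a bound for $\|T\|$.} This step is needed only for real scalars. As in \cite{KLMM20}, we remove a part of numerical radius zero. Let $\mathcal Z_j=\{A\in\call(E_j)\colon\nu(A)=0\}$. By finite dimension, there is $c_0$ with $\dist(A,\mathcal Z_j)\leq c_0\nu(A)$ for all $A\in\call(E_j)$ and all $j$. By \eqref{eq:atom}, for each $t\in K_j$ there is $A\in\mathcal Z_j$ with
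\[
\|T_tz-Az(t)\|\leq C_0\|z\|\qquad(z\in X),
\]
where $C_0=c_0+1$. The set of these pairs $(t,A)$ is compact, so Theorem \ref{thm:gleason} gives a continuous choice $A(t)$. The multiplication operator by $A(\cdot)$ has numerical radius zero. We subtract it from $T$ now and add it back at the end. Thus we may assume that $\|T\|\leq C_0$.

Take $D_j$ and $\theta$ from Lemma \ref{lem:round}, and $\eta_0$ from Lemma \ref{lem:local} with $C=cC_0$. Put $\eta=\theta\eta_0\eps$.

\emph{Step 2: the new point.} Apply Lemma \ref{lem:round} to $x$. After conjugating by $U$, we may assume that $\|x-d\|\leq\eps$ and $x=\theta d+(1-\theta)x'$ with $x'\in B_X$. Then $x^*(d)=x^*(x')=1$, so $\re x^*(Tx')\leq1$. It follows that
\[
\re x^*(Td)>1-\eta_0\eps.
\]

\emph{Step 3: the good set.} Write $x^*(z)=\int\varphi_0(t)(z(t))\,dm(t)$, where $m$ is a regular probability measure and $\varphi_0(t)\in S_{E_t^*}$. Then $\varphi_0(t)(d(t))=1$ almost everywhere. So the clopen set $V_0=\{t\colon\|d(t)\|=1\}$ has full measure.

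The function $d$ is locally constant, and Borel sets can be approximated in measure by clopen sets. Hence there is a locally constant function $\varphi$ on $V_0$, with $(d(t),\varphi(t))\in\Pi(E_t)$ for every $t\in V_0$, such that
\[
\int_{V_0}\|\varphi-\varphi_0\|\,dm\leq\eps,\qquad\int_{V_0}\re\varphi(t)(T_td)\,dm(t)>1-\eta_0\eps.
\]
The last integrand is continuous and at most $1$. Let $V$ be the closure of the set where it exceeds $1-\eta_0$. Then $V$ is clopen, $m(K\setminus V)\leq\eps$, and $\re\varphi(t)(T_td)\geq1-\eta_0$ on $V$.

\emph{Step 4: selection.} Consider the triples $(t,R,\psi)$, with $t\in V$, $R\in\call(X,E_t)$ and $\psi\in B_{E_t^*}$, which satisfy
\[
\nu_t(R)\leq1,\quad\psi(d(t))=\psi(Rd)=1,\quad\|R-T_t\|\leq\eps,\quad\|\psi-\varphi(t)\|\leq\eps.
\]
They form a compact set, and it projects onto $V$ by Lemma \ref{lem:local}. Theorem \ref{thm:gleason}, applied on each $V\cap K_j$, gives a continuous selection $t\mapsto(S_t,\psi(t))$. Put $S_t=T_t$ outside $V$, and define
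\[
(Sz)(t)=S_tz,\qquad y^*(z)=\frac1{m(V)}\int_V\psi(t)(z(t))\,dm(t).
\]
Then $S\in\call(X)$, $(d,y^*)\in\Pi(X)$ and $y^*(Sd)=1$. By \eqref{eq:nu}, $\nu(S)=1$. Moreover, $\|S-T\|\leq\eps$, $\|d-x\|\leq\eps$ and $\|y^*-x^*\|\leq4\eps$. This proves (1).

For (2), we pass to adjoints. We must show that $S$ and $y^*$ can be chosen normal when $T$ and $x^*$ are normal. The multiplication operators of Steps 1 and 2 are normal. The measure $m$ is normal, and hence so is $y^*$.

In real coordinates, $T$ is a finite matrix of adjoints of operators on a real $L_1$-space. Every such operator has a modulus of the same norm \cite[Theorem IV.1.5]{Schaefer}. Add the adjoints of these moduli and multiply by a constant. This gives a positive normal operator $W$ on $C(K)$ such that $T_t$ is dominated by $W^*\delta_t$ for every $t$. After enlarging $c$, we have $\|W\|\leq c\|T\|$.

In Step 4 we add the closed condition that $R$ be dominated by $2W^*\delta_t$, which Lemma \ref{lem:local} allows. If $f\in X_*$ has variation measure $|f|$, then $f\circ S$ is dominated by the normal measure $2W^*|f|$. So $f\circ S$ is normal, and therefore $S$ is normal.
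\end{proof}

\begin{corollary}
If $E$ is polyhedral up to isometries and $\mu$ is localizable, then $L_\infty(\mu,E)$ and $L_1(\mu,E^*)$ have the BPBp-nu. In particular, this holds for the real or complex spaces $\ell_\infty$, $L_\infty[0,1]$ and $\ell_\infty(\ell_2^n)$.
\end{corollary}

Every finite-dimensional space has the BPBp-nu, so one may ask whether the hypothesis on $E$ can be dropped. It cannot.

\begin{proposition}\label{prop:example}
There is a six-dimensional real space $E$ such that $\ell_\infty(E)$ and $c_0(E)$ fail the weak BPBp-nu.
\end{proposition}

The example rests on a measure which is very small on average, but not at any single point. Let $\Delta\subset[0,1]$ be the ternary Cantor set, let $m$ be its natural probability measure, and write $I(r,t)=[r-t,r+t]$.

\begin{lemma}\label{lem:measure}
There is a finite positive atomless measure $\sigma$ on $[-1,2]$ such that
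\begin{enumerate}
\item[(a)] $\int\sigma(I(r,t))\,dm(r)=O(t^3)$ as $t\to0^+$;
\item[(b)] $\limsup_{t\to0^+}t^{-3}\sigma(I(r,t))=\infty$ for every $r\in(-1,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $2^l$ intervals at stage $l$ of the construction of $\Delta$ are indexed by the binary words of length $l$. We call their open middle thirds the \emph{gaps of stage $l$}. List all finite binary words as $\omega_1,\omega_2,\dots$, with lengths $|\omega_l|\leq l$. For $l\geq1$, let $\lambda=1+2^{|\omega_l|}$ on those gaps of stage $l$ whose word begins with $\omega_l$. Let $\lambda=1$ elsewhere. The values of $\lambda$ on the gaps of stage $l$ add up to at most $2^{l+1}$. Hence $d\sigma=\lambda(s)\dist(s,\Delta)^2\,ds$ is a finite measure on $[-1,2]$.

The integral in (a) equals $\int m(I(s,t))\,d\sigma(s)$. If $3^{-L-1}<t\leq3^{-L}$, the integrand is at most $2^{1-L}$, and it vanishes unless $\dist(s,\Delta)\leq t$. So the integral is at most
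\[
2^{1-L}\Big(t^3+\sum_{l\geq0}2^{l+1}\min\{t,3^{-l}\}^3\Big)=O(t^3).
\]

For $r\notin\Delta$, (b) holds because the density is continuous and positive at $r$. Let $r\in\Delta$, and let $\omega_l$ be an initial segment of its address. For $t=3^{-l}$, the interval $I(r,t)$ contains a gap of measure $(1+2^{|\omega_l|})t^3/324$. Since $|\omega_l|$ can be arbitrarily large, (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
\emph{The space.} Let $G$ be the plane whose dual norm is $h(a,b)=\int|b-as|\,d\sigma(s)$. Let $F$ be the space $\R^3$ whose dual ball is
\[
B_{F^*}=\{(a,t,u)\colon|a|+\rho(t,u)\leq1\},\qquad\rho(t,u)=\sqrt{t^8+u^2}.
\]
We take $E=F\oplus_\infty\R\oplus_\infty G$.

Consider the norm $N(a,t)=\int h(a,ar+t)\,dm(r)$ on $\R^2$. The function $h(1,r+t)$ differs from its first-order Taylor polynomial at $t=0$ by at most $2|t|\sigma(I(r,|t|))$. So Lemma \ref{lem:measure}(a) gives $N(1,t)=N(1,0)(1+\kappa t)+O(t^4)$ for some $\kappa\in\R$. For small $\delta>0$, put
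\[
(a',t')=\frac{(a-\kappa\delta t,\ \delta t)}{N(1,0)},\qquad J_r(a,t)=(a',a'r+t')\in G^*.
\]
Each $J_r$ is invertible, $J_r(1,0)$ is a positive multiple of $(1,r)$, and $\int h(J_r(a,t))\,dm(r)=N(a',t')$.

Let $(a,t,u)\in B_{F^*}$. If $|a|\geq1/2$, then $N(a',t')\leq|a|+O(\delta^4t^4)$. In all cases $N(a',t')\leq|a|+O(\delta)$. We fix $\delta$ so small that these two error terms are at most $t^4/2$ and $1/4$, respectively. Then
\begin{equation}\label{eq:Fbound}
\frac{|u|}2+\int h(J_r(a,t))\,dm(r)\leq1\qquad\big((a,t,u)\in B_{F^*}\big),
\end{equation}
with equality at $f=(1,0,0)$.

\emph{The operators.} Let $Z$ be $\ell_\infty(E)$ or $c_0(E)$. For each $n$ we can write
\[
Z=F\oplus_\infty\R\oplus_\infty\ell_\infty^n(G)\oplus_\infty Z'.
\]
Choose $r_1,\dots,r_n\in\Delta$, depending on $n$, whose empirical measures converge weakly to $m$. Define $T\colon Z\to F\subset Z$ by
\[
v^*\big(T(v,b,z,z')\big)=\frac{ub}2+\frac1n\sum_{i=1}^nJ_{r_i}(a,t)(z_i)\qquad(v^*=(a,t,u)\in F^*).
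\]
Let $e_1=(1,0,0)\in S_F$ and $x=(e_1,0,z,0)$, where $z_i\in S_G$ norms $J_{r_i}(1,0)$. Then $(x,f)\in\Pi(Z)$. By \eqref{eq:Fbound}, both $\|T\|$ and $f(Tx)$ tend to $1$ as $n\to\infty$.

Suppose that $Z$ has the weak BPBp-nu. Then, for large $n$, there are $S$ and $(y,y^*)\in\Pi(Z)$ with $y^*(Sy)=\nu(S)$ whose distances to $T$, $x$ and $f$ tend to $0$. Write $y=(v_0,b_0,\zeta)$, and write the $F$-component of $S$ as $(v,b,\zeta')\mapsto Av+bw+B\zeta'$. Here $w\to(0,0,1/2)$. We have
\begin{equation}\label{eq:test}
v^*(Av)+|v^*(w)|+\|v^*\circ B\|\leq\nu(S)\qquad\big((v,v^*)\in\Pi(F)\big).
\end{equation}
The normalized $F^*$-component $v_0^*$ of $y^*$ also satisfies $v_0^*(y)=1$ and $v_0^*(Sy)=\nu(S)$. So equality holds in \eqref{eq:test} at $(v_0,v_0^*)$. Since $|b_0|<1$, we also have $v_0^*(w)=0$.

\emph{The contradiction.} Fix a large $n$, and write $v_0^*=(1-\rho(t_0,u_0),t_0,u_0)$. Suppose first that $(t_0,u_0)\neq(0,0)$. Near $u_0$, the functional $v^*(u)=(1-\rho(t_0,u),t_0,u)$ has a unique norming point $v(u)$, which depends smoothly on $u$. Since $|\partial_u\rho|\leq1$, we have $|v^*(u)(w)|\geq|u-u_0|/4$. By \eqref{eq:test}, the function
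\[
u\longmapsto v^*(u)(Av(u))+v^*(u)(B\zeta)+|u-u_0|/4
\]
has a local maximum at $u_0$. This is impossible, as its first two terms are differentiable.

Thus $v_0^*=f$. The face of $B_F$ determined by $f$ is $\{(1,0,s)\colon|s|\leq1\}$, and $v_0$ is an inner point of this segment. So equality in \eqref{eq:test} holds at $(e_1,f)$ too. Now apply \eqref{eq:test} to the two pairs
\[
v=\frac{(1,\pm4t^3,0)}{1+3t^4},\qquad v^*=(1-t^4,\pm t,0),
\]
and add the results. The odd terms of $v^*(Av)$ cancel. With $f'=(0,1,0)$, we obtain
\[
\|(f+tf')\circ B\|+\|(f-tf')\circ B\|-2\|f\circ B\|=O(t^4).
\]
Let $\alpha_i/n$ and $\beta_i/n$ be the restrictions of $f\circ B$ and $f'\circ B$ to the $i$th copy of $G$. The norms above are sums over the summands of $Z$, and every summand has a nonnegative second difference. Hence, for every $i$,
\begin{equation}\label{eq:second}
h(\alpha_i+t\beta_i)+h(\alpha_i-t\beta_i)-2h(\alpha_i)=O(t^4).
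\end{equation}

The mean over $i$ of $h(\alpha_i-J_{r_i}(1,0))+h(\beta_i-J_{r_i}(0,1))$ is $O(\|S-T\|)$. So, for some $i$, the vectors $\alpha_i=(a,ar)$ and $\beta_i=(b_1,b_2)$ are independent, with $a>0$ and $r\in(-1,2)$. The left side of \eqref{eq:second} then equals
\[
2\int\big(t|b_2-b_1s|-a|r-s|\big)_+\,d\sigma(s).
\]
Since $b_2\neq b_1r$, there is $c_1>0$ such that this is at least $c_1t\,\sigma(I(r,c_1t))$ for all small $t>0$. This contradicts Lemma \ref{lem:measure}(b).
\end{proof}

\section{A necessary condition for the BPBp-nu}\label{sec:negative}

We now show that large matrix algebras obstruct the BPBp-nu.

\begin{theorem}\label{thm:negative}
Let $X$ be a $C^*$-algebra which is not subhomogeneous, or the predual of a von Neumann algebra which is not subhomogeneous. Then $X$ fails the weak BPBp-nu, even if the given operator $T$ is required to have finite rank.
\end{theorem}

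The obstruction is an explicit map on $M_k$, where $k=3n+1$. We label rows and columns by $0$ and by $i$, $i'$, $i''$ for $1\leq i\leq n$, and we denote the matrix units by $e_{ab}$. Put
\[
P=e_{00}+\sum_ie_{ii},\qquad Q=\sum_ie_{i'i'},\qquad W=\sum_ie_{i''i''}.
\]
For $a\in M_k$ let $\tau(a)=\frac1n\sum_ia_{i'i'}$, and define
\[
\Theta(a)=\tau(a)e_{00}+\frac1{\sqrt n}\sum_i\big(a_{i'i'}-\tau(a)\big)e_{i0}+\sum_ia_{i''1''}\,e_{ii}.
\]

\begin{lemma}\label{lem:theta}
We have $\|\Theta\|\leq1+n^{-1/2}$, and
\[
\Theta(P+Q)=e_{00},\qquad\Theta(e_{i''1''})=e_{ii},\qquad\|\Theta(e_{i'i'})\|=n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\|a\|\leq1$, let $b$ be the zeroth column of $\Theta(a)$, and let $D=\sum_ia_{i''1''}e_{ii}$. Then $\|b\|^2=\frac1n\sum_i|a_{i'i'}|^2\leq1$. Also $\sum_i|a_{i''1''}|^2\leq1$ and $|b_i|\leq2/\sqrt n$ for $i\geq1$. Hence $\|D\|\leq1$ and $\|D^*b\|\leq2/\sqrt n$. For a unit vector $\zeta=(\zeta_0,\zeta')$ we get
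\[
\|\Theta(a)\zeta\|^2=\|\zeta_0b+D\zeta'\|^2\leq1+2|\zeta_0|\,\|\zeta'\|\,\|D^*b\|\leq1+\frac2{\sqrt n}.
\]
The three identities are immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Put $N=X^{**}$ if $X$ is a $C^*$-algebra, and $N=X^*$ if $X$ is a predual.

\emph{Step 1: the operators.} For each $n$ we find a copy of $M_k$ in $N$, with unit $e=P+Q+W$, a contraction $\iota\colon M_k\to N$ and a normal contraction $\Phi\colon N\to M_k$ such that
\begin{equation}\label{eq:iota}
e\iota(a)=\iota(a)e=a,\qquad\Phi(a)=a,\qquad\Phi(z)=\Phi(eze)
\end{equation}
for $a\in M_k$ and $z\in N$. In the first case we also arrange that $\iota(M_k)\subset X$.

In the second case, take any copy of $M_k$ in $N$ and let $\iota$ be the inclusion. We have $eNe=M_k\otimes e_{00}Ne_{00}$, and we put $\Phi(z)=(\Id\otimes\,\omega)(eze)$ for a normal state $\omega$ of $e_{00}Ne_{00}$.

In the first case, $X$ has an irreducible representation on a space $H_0$ of dimension at least $k$, and $\call(H_0)$ is a direct summand of $N$. Let $e\in\call(H_0)$ be a projection of rank $k$, and put $M_k=eNe$ and $\Phi(z)=eze$. By Kadison's transitivity theorem, every self-adjoint $a\in M_k$ equals $be$ for some self-adjoint $b\in X$. So $\Phi$ is a $*$-homomorphism from the $C^*$-algebra $\{b\in X\colon be=eb\}$ onto $M_k$. By the Choi-Effros lifting theorem \cite{CE76}, it has a contractive linear section $\iota$.

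In both cases, define
\[
T=\iota\circ\Theta\circ\Phi,\qquad x_0=\iota(P+Q),\qquad f_0(z)=\Phi(z)_{00}.
\]
Then $f_0(x_0)=f_0(Tx_0)=1$ and $1\leq\nu(T)\leq\|T\|\leq1+n^{-1/2}$. The operator $T$ is the second adjoint, respectively the adjoint, of a finite-rank operator on $X$.

Suppose that the conclusion of the weak BPBp-nu holds for these operators, after normalization. Then for large $n$ there are $S\in\call(N)$, $x\in S_N$ and a normal functional $f$ of norm one such that $f(x)=1$, $|f(Sx)|=\nu(S)$ and
\[
S\approx T,\qquad x\approx x_0,\qquad f\approx f_0.
\]
Here and below, $a\approx b$ means that $\|a-b\|\to0$ as $n\to\infty$, uniformly in all other indices. Dividing $S$ by $f(Sx)$, we may assume that $f(Sx)=\nu(S)=1$.

\emph{Step 2: a partial isometry.} Let $x=u|x|$ be the polar decomposition. Put $p=\chi_{[1/2,1]}(|x|)$ and $v=up$. Both $v$ and $2x-v$ are contractions, and $x$ is their midpoint. Hence $f(v)=f(Sv)=1$.

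By \eqref{eq:iota}, $(1-x^*x)(P+Q)\approx0$ and $xW\approx0$. On $[0,1]$ we have $|\chi_{[1/2,1]}(s)-s|\leq1-s^2$ and $\chi_{[1/2,1]}(s)\leq2s$. Therefore $v(P+Q)\approx x(P+Q)\approx P+Q$ and $vW\approx0$. The same argument applies to $x^*$. We obtain
\begin{equation}\label{eq:v}
ve\approx ev\approx pe\approx vv^*e\approx P+Q,\qquad Sv\approx\iota(e_{00}).
\end{equation}

Represent $N$ in standard form on a Hilbert space $H$. Then $f(z)=\langle z\xi,\xi'\rangle$ for unit vectors $\xi,\xi'$. From $f(v)=1$ we get $\xi'=v\xi$ and $p\xi=\xi$. From $f(e_{00})\to1$ we get $e_{00}\xi\approx\xi$.

For $z\in N$ put $G(z)=1-\re(v^*S(z))$, where $\re b=(b+b^*)/2$. For every projection $g\in N$ with $g\leq p$,
\begin{equation}\label{eq:positive}
\|z\|\leq1\ \text{ and }\ zg=vg\quad\Longrightarrow\quad gG(z)g\geq0.
\end{equation}
Indeed, for a unit vector $\zeta\in gH$, the functional $\langle\,\cdot\,\zeta,v\zeta\rangle$ has norm one and takes the value $1$ at $z$, and $\nu(S)=1$.

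\emph{Step 3: test elements.} By \eqref{eq:positive}, $pG(v)p\geq0$. Let $p_0\leq p$ be its kernel projection in $pNp$. Since $\langle G(v)\xi,\xi\rangle=0$, we have $p_0\xi=\xi$. By \eqref{eq:iota} and \eqref{eq:v}, $QpG(v)p\approx Q$. Hence $Qp_0\approx0$ and $(p-p_0)Q\approx Q$. For large $n$ we can therefore define
\[
w=(p-p_0)Q\,\big(Q(p-p_0)Q\big)^{-1/2},
\]
the inverse being taken in $QNQ$. Then $w^*w=Q$, $ww^*\leq p-p_0$ and $w\approx Q$. Put
\[
g=p-ww^*,\qquad q_i=we_{i'i'}w^*,\qquad y_i=(1-vv^*)e_{i''1''}(1-p).
\]
We have $g\xi=\xi$, $gP\approx P$, $q_i\approx e_{i'i'}$ and $y_i\approx e_{i''1''}$. The $q_i$ are mutually orthogonal subprojections of $p-g$. Thus \eqref{eq:positive} applies, with this $g$, to
\[
v+y_i,\qquad v-y_i\qquad\text{and}\qquad z_i=v(1-2q_i)+y_i.
\]

The positive elements $gG(v\pm y_i)g$ have mean $gG(v)g$, which annihilates $\xi$. So $gG(v+y_i)\xi=0$. Put $L_i=\re(v^*S(vq_i))$. Then $G(z_i)=G(v+y_i)+2L_i$, and hence $gG(z_i)\xi=2gL_i\xi$. Let $\zeta_i=ge_{i0}\xi$. The Cauchy-Schwarz inequality for the positive element $gG(z_i)g$ gives
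\begin{equation}\label{eq:CS}
2|\langle L_i\xi,\zeta_i\rangle|^2\leq\langle L_i\xi,\xi\rangle\,\langle G(z_i)\zeta_i,\zeta_i\rangle,
\end{equation}
and both factors on the right are nonnegative.

The first factors add up to at most $\|S\|$, because $\|\sum_iq_i\|\leq1$. For the second factors, note that $\Phi(z_i)\approx P+Q-2e_{i'i'}+e_{i''1''}$. So $Sz_i\approx\iota(e_{00}+e_{ii})$ by Lemma \ref{lem:theta}. Since $\zeta_i\approx e_{i0}\xi$, it follows that $v^*S(z_i)\zeta_i\approx\zeta_i$. Thus the second factors tend to $0$ uniformly in $i$. Summing \eqref{eq:CS}, we conclude that
\begin{equation}\label{eq:small}
\sum_i|\langle L_i\xi,\zeta_i\rangle|^2\longrightarrow0.
\end{equation}

\emph{Step 4: random signs.} For $\sigma\in\{-1,1\}^n$, with mean $\bar\sigma$, put
\[
a_\sigma=\sum_i\sigma_ie_{i'i'},\qquad c_\sigma=n^{-1/2}\sum_i\sigma_ie_{i0}.
\]
Both elements have norm one. We have $\sum_i\sigma_ivq_i=vwa_\sigma w^*\approx a_\sigma$. So \eqref{eq:iota} and \eqref{eq:v} give $P(\sum_i\sigma_iL_i)P\approx\re\Theta(a_\sigma)$. Also $n^{-1/2}\sum_i\sigma_i\zeta_i=gc_\sigma\xi\approx c_\sigma\xi$ and $\xi\approx e_{00}\xi$. Therefore
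\[
\Big\langle\sum_i\sigma_iL_i\xi,\ \frac1{\sqrt n}\sum_i\sigma_i\zeta_i\Big\rangle\approx\big\langle c_\sigma^*\big(\re\Theta(a_\sigma)\big)e_{00}\xi,\xi\big\rangle=\frac{1-\bar\sigma^2}2\,\|e_{00}\xi\|^2.
\]
The average of $\bar\sigma^2$ over all $\sigma$ is $1/n$. Averaging the last display, we find that
\[
\frac1{\sqrt n}\sum_i\langle L_i\xi,\zeta_i\rangle\longrightarrow\frac12.
\]
By the Cauchy-Schwarz inequality, this contradicts \eqref{eq:small}.
\end{proof}

Combining the two theorems, we reach our main result.

\begin{corollary}\label{cor:main}
For a von Neumann algebra $M$, the following are equivalent.
\begin{enumerate}
\item $M$ has the BPBp-nu.
\item $M$ has the weak BPBp-nu.
\item $M_*$ has the BPBp-nu.
\item $M_*$ has the weak BPBp-nu.
\item $M$ is subhomogeneous.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (3) implies (4). By Theorem \ref{thm:negative}, each of (2) and (4) implies (5). Under (5), $M$ is a finite $\ell_\infty$-sum of spaces $L_\infty(\mu_j,M_j)$, and Theorem \ref{thm:positive} gives (1) and (3).
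\end{proof}

Numerical radius attaining operators are dense on every space with the Radon-Nikod\'ym property \cite{AP93}, and the trace class is such a space. So the phenomenon found in \cite{KLMR26} for $\ell_1\oplus_\infty c_0$ also occurs in a single classical space.

\begin{corollary}
Let $H$ be an infinite-dimensional complex Hilbert space. The spaces of bounded, of compact and of trace-class operators on $H$ fail the weak BPBp-nu. On the trace class, the numerical radius attaining operators are nevertheless dense.
\end{corollary}

Our selection argument needs Stonean spaces, and we have not been able to settle the following converse of Theorem \ref{thm:negative}.

\begin{question}\label{question}
Does every separable subhomogeneous $C^*$-algebra have the BPBp-nu?
\end{question}

\section{BPBp-nu for compact operators}\label{sec:compact}

For compact operators the converse of Theorem \ref{thm:negative} holds for all $C^*$-algebras. The commutative case is the main theorem of \cite{GMMR21}.

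\begin{theorem}\label{thm:compact}
A $C^*$-algebra has the BPBp-nu for compact operators if and only if it is subhomogeneous.
\end{theorem}

Necessity is contained in Theorem \ref{thm:negative}. For the rest of the section, $A$ is subhomogeneous. We write $X=A^{**}=\big[\bigoplus_jC(K_j,M_j)\big]_\infty$ and use the notation of Section \ref{sec:positive}. An operator on $A$ and its second adjoint are denoted by the same letter. We first show that, outside a finite-dimensional summand, the numerical radius of a compact operator almost bounds its norm.

\begin{lemma}\label{lem:split}
Let $T\in\call(A)$ be compact and let $\gamma>0$. There is a decomposition $A=A_0\oplus_\infty A_1$ into ideals, with $A_0$ finite-dimensional, such that the projection $P_1$ onto $A_1$ satisfies $\|P_1T\|\leq\nu(T)+\gamma$.
\end{lemma}

\begin{proof}
Each irreducible representation $\pi$ of $A$ corresponds to a matrix summand $X_\pi$ of $X$, that is, to an isolated point of $K$. By \eqref{eq:atom}, $\|\pi\circ T\|\leq\nu(T)+\|T|_{X_\pi}\|$. A bounded sequence taken from distinct summands $X_\pi$ is weakly null. Since $T$ is compact, only finitely many $\pi$ satisfy $\|T|_{X_\pi}\|>\gamma$. So the subset
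\[
O=\{\pi\colon\|\pi\circ T\|>\nu(T)+\gamma\}
\]
of the spectrum of $A$ is finite. It is open, because $\pi\mapsto\|\pi(a)\|$ is lower semicontinuous for every $a\in A$. It is closed, because finite-dimensional irreducible representations are closed points of the spectrum. Thus $O$ is the spectrum of a finite-dimensional direct summand $A_0$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
We prove the following approximate statement.

\emph{Claim.} For each $0<\eps<1$ there is $\eta(\eps)>0$ with the following property. Let $T\in\call(A)$ be compact, $\nu(T)=1$, $(x,x^*)\in\Pi(A)$ and $\re x^*(Tx)>1-\eta(\eps)$. Then for every $\gamma>0$ there are a compact $S\in\call(A)$ and $(y,y^*)\in\Pi(A)$, within $5\eps$ of $T$, $x$ and $x^*$, such that $\nu(S)=1$ and $\re y^*(Sy)>1-\gamma$.

The theorem follows by iteration. At the $n$th stage, apply the Claim with $2^{-n}\eps$ in place of $\eps$ and with $\gamma=\min\{2^{-n},\eta(2^{-n-1}\eps)\}$. The resulting operators and pairs converge in norm, and their limits have the required properties.

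To prove the Claim, take $\eta(\eps)$ as in the proof of Theorem \ref{thm:positive}, with $C_0=\mathrm e$. The algebra $A$ is nuclear, so it has the approximation property. Approximate $T$ by a finite-rank operator, apply Lemma \ref{lem:split}, and rescale. After this arbitrarily small change, we may assume that $T$ has finite rank, $\nu(T)\leq1$ and $\|P_1T\|\leq1$. Let $K^0$ be the finite set of isolated points of $K$ which correspond to $A_0$. Then $\|T_t\|\leq1$ for $t\notin K^0$.

Carry out Steps 2 and 3 of the proof of Theorem \ref{thm:positive} in $X$. They produce $d$, $\varphi$, $V$ and a normal measure $m$. Now $T$ is normal and of finite rank, so $t\mapsto T_t$ is norm continuous with normal values. Split $V$ into finitely many clopen sets $V_l$, with points $t_l\in V_l$, such that $E_t$, $d$ and $\varphi$ are constant on $V_l$ and $\|T_t-T_{t_l}\|\leq\eps$ there. We take each point of $V\cap K^0$ as one of these sets.

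Apply Lemma \ref{lem:local} to each $T_{t_l}$, with a normal dominating measure $\tau$, to obtain a normal $R_l$ and a functional $\psi_l$. If $t_l\in K^0$, we apply it at $t_l$ and get $\nu_{t_l}(R_l)\leq1$. Otherwise we apply it at a new isolated point $*$ added to $K$, with $E_*=E_{t_l}$, $d(*)=d(t_l)$ and $\tau(\{*\})=0$. Operators dominated by $2\tau$ ignore the new coordinate, and for them $\nu_*$ is the norm. So in this case $\|R_l\|\leq1$.

Put $S_t=R_l$ and $\psi(t)=\psi_l$ on $V_l$, and $S_t=T_t$ outside $V$. Define $y^*$ as in Step 4 of the proof of Theorem \ref{thm:positive}, and undo the conjugation of Step 2. We obtain a normal finite-rank operator $S\in\call(X)$, a point $y\in B_X$ and $y^*\in S_{A^*}$ such that
\begin{gather*}
y^*(y)=y^*(Sy)=1,\qquad\|P_1S\|\leq1,\qquad\nu_t(S_t)\leq1\quad(t\in K^0),\\
\|S-T\|\leq2\eps,\qquad\|y-x\|\leq\eps,\qquad\|y^*-x^*\|\leq4\eps.
\end{gather*}

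It remains to return to $A$. Write $S=\sum_if_i\otimes b_i$ with $f_i\in A^*$ and $b_i\in X$. Let $F\subset A_1^{**}$ be the finite-dimensional space spanned by $P_1SX$, $P_1TA$, $P_1x$ and $P_1y$. Given $\delta>0$, the principle of local reflexivity provides $\Lambda_1\colon F\to A_1$ with $\|\Lambda_1\|\leq1+\delta$, which fixes $F\cap A_1$ and preserves the values of $y^*$ and of all the $f_i$. Put
\[
\Lambda=\Id_{A_0}\oplus\Lambda_1,\qquad\widetilde S=\Lambda S|_A\in\call(A),\qquad\widetilde y=\Lambda y\in A.
\]
Then $S\widetilde y=Sy$, so $y^*(\widetilde y)=y^*(\widetilde S\widetilde y)=1$. Moreover,
\[
\|\widetilde y\|\leq1+\delta,\qquad\|\widetilde y-x\|\leq(1+\delta)\eps,\qquad\|\widetilde S-T\|\leq2(1+\delta)\eps,
\]
and $\nu(\widetilde S)\leq1+\delta$ by \eqref{eq:nu}.

The Bishop-Phelps-Bollob\'as theorem gives a pair in $\Pi(A)$ at distance $O(\sqrt\delta)$ from $(\widetilde y,y^*)$. The value of $\widetilde S$ at this pair is $1+O(\sqrt\delta)$, and hence $\nu(\widetilde S)=1+O(\sqrt\delta)$. For small $\delta$, this pair and the operator $\widetilde S/\nu(\widetilde S)$ satisfy the Claim.
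\end{proof}

\end{document}
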